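\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Classical Zakharov Model in a Bounded Domain:\\
Global Strong Solutions and Finite Dimensional Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
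\maketitle

\begin{abstract}
We study the classical Zakharov system with Dirichlet conditions in an
arbitrary smooth bounded domain of dimension two or three. We prove that a
strong solution persists, with at most polynomial growth, as long as its
energy norm is bounded. In dimension three this gives global strong solutions
for all data below the ground state. Every finite energy weak solution
satisfies the energy equality. It is unique in dimension two, and also in
dimension three if the initial electric field has more than $7/6$
derivatives. For any positive damping, bounded families of weak solutions
converge in the energy norm to a compact set of finite fractal dimension. The
trajectories in this set are $C^\infty$ in time, and also in space when the
loads are smooth. The proofs compare a solution with its time shifts and use
quasi-stability estimates, which we derive from bounds for spectral clusters.
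\end{abstract}

\section*{Introduction}

Let $\Om\subset\R^d$, $d=2,3$, be a bounded domain with $C^\infty$ boundary.
The subject of this paper is the problem
\begin{equation}\label{Z}
\left\{\begin{array}{ll}
n_{tt}+\alpha n_t-\Delta\left(n+|E|^2\right)=f(x), & x\in\Om,\ t>0,\\[1mm]
iE_t+\Delta E-nE+i\gamma E=g(x), & x\in\Om,\ t>0,\\[1mm]
n=E=0, & x\in\partial\Om,\ t>0.
\end{array}\right.
\end{equation}
The complex function $E$ is the envelope of the electric field and the real
function $n$ is the fluctuation of the ion density. The numbers
$\alpha,\gamma\ge0$ are damping coefficients, and $f$ (real) and $g$ (complex)
are external loads.

Zakharov \cite{Zak} derived these equations as a model of Langmuir waves in
plasma. Global weak solutions for small data go back to \cite{SuSu}. In the
whole space the energy class is well understood, see \cite{BC,GTV} for
well-posedness and \cite{MN} for uniqueness of weak solutions. For tori we
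refer to \cite{Kis,KNS}. The proofs of well-posedness and uniqueness in these
works rely on Fourier analysis in $x$, and much less is known when there is a
boundary. Attractors for $d=1$ were studied in \cite{Fla,GM}. For planar
domains and small mass, global well-posedness in classes smoother than the
energy space was proved in \cite{CS} and \cite{OTo}; see also \cite{Shc} for a
magnetic version. The paper \cite{CS} also constructs a global attractor. In
three-dimensional domains global strong solutions were recently obtained in
\cite{KO} for a modified system of Zakharov type.

We address two questions which, to our knowledge, have remained open. Do small
regular data generate global regular solutions of (\ref{Z}) in a general
three-dimensional domain? Is the long-time dynamics of (\ref{Z}) smooth and
finite dimensional when $d\ge2$? Chueshov \cite{Chu} answered the
corresponding questions for the quantum Zakharov model. That model contains
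the extra terms $h^2\Delta^2n$ and $h^2\Delta^2E$, so its energy controls $E$
in a Banach algebra. The energy of (\ref{Z}) controls only $E\in H^1$ and
$n\in L_2$.

We answer both questions positively. Theorem~\ref{th:wp} shows that regularity
can be lost only if the energy norm becomes unbounded. It also gives the energy
equality for all weak solutions, and their uniqueness if $d=2$ or if $E(0)$ has
more than $7/6$ derivatives. Theorem~\ref{th:attr} shows that for arbitrary
$\alpha,\gamma>0$ all bounded motions approach a smooth finite dimensional set.
For $d=3$ this includes the rough solutions, whose uniqueness we do not prove.
Smallness is used only to guarantee that solutions are bounded.

The scheme is that of \cite{Chu}. One keeps $n$ inside the Schr\"odinger
operator, applies an estimate for differences to a trajectory and its time
shift, and converts the resulting time regularity into spatial regularity. The
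quasi-stability (stabilizability) estimates used there are due to Chueshov and
Lasiecka \cite{CL}. Related ideas are the short trajectories of \cite{MaNe},
the regularity argument of \cite{GT} and the differentiation in time of
\cite{OTs}.

To run this scheme without the biharmonic terms we use the spectral cluster
bounds of Smith and Sogge \cite{SS}. They give $L_q(\Om;L_2(I))$ bounds for
waves of frequency $N$ on time intervals $I$ of length $1/N$, during which $n$
behaves like a stationary potential. Such norms were used for stationary $L_2$
potentials in \cite{BBZ}, and frequency dependent time intervals come from
\cite{BGT,IKT}. Cluster bounds in a domain carry a loss, caused by whispering
gallery modes. For $d=3$ our quasi-stability estimate therefore needs more
regularity than the energy provides. The main new step, carried out in
Section~\ref{sec:shift}, is that time shifts in the Schr\"odinger equation
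alone yield this regularity, with no appeal to uniqueness.

Section~\ref{sec:main} contains the statements. Theorem~\ref{th:wp} is proved
in Section~\ref{sec:wp} and Theorem~\ref{th:attr} in Section~\ref{sec:attr}.

\section{Statements of the main results}\label{sec:main}

Let $A=-\Delta$ with domain $(H^2\cap H^1_0)(\Om)$ in $H=L_2(\Om)$. We fix a
real orthonormal eigenbasis, $Ae_k=a_ke_k$, and put
$\lambda_k=(1+a_k)^{1/2}$. The projector onto the modes with $\lambda_k\le L$
is $P_{\le L}$, and $P_{>L}=1-P_{\le L}$. The scale generated by $A$ is denoted
by $H_s$, $s\in\R$, with norms $\|u\|_s=\|A^{s/2}u\|$, for both real and
complex functions. We write $(\cdot,\cdot)$ for the inner product in $H$ and
$\la\mu,\phi\ra$ for the bilinear duality which extends $\int\mu\phi\,dx$.

For $0\le s<3/2$ extension by zero identifies $H_s$ with the elements of
$H^s(\R^d)$ supported in $\overline\Om$. The usual product rule thus gives
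\begin{equation}\label{prod}
\|uv\|_c\le C\|u\|_a\|v\|_b\quad\mbox{if}\quad
0\le c<a,b<3/2,\quad a+b\ge c+d/2 .
\end{equation}
We also use the embeddings $L_{3/2}\subset H_{-1/2}$, $L_1\subset H_{-2}$ and
$H_s\subset L_\infty$ for $s>3/2$, and the fact that multiplication by an
element of $H_2$ is bounded on $H_1$ and on $H_2$. If $a$ is real and
$\|a\|\le R$, then
\begin{equation}\label{kato}
\|au\|\le\tfrac12\|Au\|+C_R\|u\| .
\end{equation}
Hence $A+a$ is self-adjoint with domain $H_2$. By duality and interpolation,
$e^{-it(A+a)}$ has norm at most $C_R$ in $H_s$ for $|s|\le2$ and $t\in\R$.

In operator form problem (\ref{Z}) reads
\begin{gather}
n_{tt}+\alpha n_t+A\left(n+|E|^2\right)=f,\label{Zn}\\
iE_t-AE-nE+i\gamma E=g,\label{ZE}
\end{gather}
where we always assume $f,g\in H$. The state is $U=(n_t;n;E)$ and the initial
datum is $U_0=(n_1;n_0;E_0)$. The energy space and the space of strong
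solutions are
\[
\cH=H_{-1}\times H\times H_1,\qquad \cH_*=H\times H_1\times H_2 ,
\]
with $\|U\|_\cH^2=\frac12\|n_t\|_{-1}^2+\frac12\|n\|^2+\|E\|_1^2$. We put
\begin{align*}
\cE(U)&=\|U\|_\cH^2+(n,|E|^2)+2\Re(g,E),\\
\cI(U)&=\|E\|_1^2+(n,|E|^2)+\Re(g,E).
\end{align*}
Finally, $c_d$ is the best constant in
$\|u\|_{L_4}^4\le c_d\|u\|^{4-d}\|\nabla u\|^d$ on $\R^d$.

\begin{definition}
A \emph{weak solution} on an interval $I$ is a function
$U=(n_t;n;E)\in L_{\infty,\rm loc}(I;\cH)$ which satisfies (\ref{Zn}) and
(\ref{ZE}) in the sense of $H_{-2}$-valued distributions. It is \emph{bounded
by $R$} if $\|U(t)\|_\cH\le R$ on $I$.
\end{definition}

For a weak solution bounded by $R$ the equations give
\begin{equation}\label{timeder}
\|n_{tt}\|_{-2}+\|E_t\|_{-1}+\|nE\|_{-1/2}\le C_R .
\end{equation}
So $U$ is weakly continuous in $\cH$ and $U(t)$ is defined for every $t$. The
multiplier $E$ is admissible in (\ref{ZE}) and yields
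\begin{equation}\label{mass}
\frac{d}{dt}\|E\|^2+2\gamma\|E\|^2=2\Im(g,E).
\end{equation}

\begin{theorem}\label{th:wp}
Let $\alpha,\gamma\ge0$ and $U_0\in\cH$. There is a weak solution with
$U(0)=U_0$ on a maximal interval $[0,T_*)$. Every such solution belongs to
$C([0,T_*);\cH)$ and satisfies
\begin{equation}\label{energy}
\frac{d}{dt}\cE(U)+\alpha\|n_t\|_{-1}^2+2\gamma\,\cI(U)=\la n_t,A^{-1}f\ra .
\end{equation}
If $T_*<\infty$, then $\|U(t)\|_\cH\to\infty$ as $t\to T_*$. In addition:
\begin{enumerate}
\item[\bf(1)] Let $d=2$, or let $d=3$ and $E_0\in H_s$ for some $s>7/6$. Then
the weak solution is unique. If $T<T_*$ and $U_0^k\to U_0$ in $\cH$, then any
maximal weak solutions $U^k$ with data $U_0^k$ are defined on $[0,T]$ for large
$k$ and converge to $U$ in $C([0,T];\cH)$.
\item[\bf(2)] If $U_0\in\cH_*$, then $U\in C([0,T_*);\cH_*)$. If $U$ is bounded
by $R$ on $[0,T]$, then
\begin{equation}\label{poly}
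\|U(t)\|_{\cH_*}\le C(1+T)^p,\qquad 0\le t\le T .
\end{equation}
Here $p$ is an absolute constant, and $C$ depends on $R$ and
$\|U_0\|_{\cH_*}$ but not on $T$.
\item[\bf(3)] Let $\alpha=\gamma=0$ and $f=g=0$. Assume that
$c_2\|E_0\|^2<2$ if $d=2$, and that
\[
\|E_0\|\,\|E_0\|_1<\frac{4}{3c_3},\qquad
\|E_0\|^2\cE(U_0)<\frac{16}{27c_3^2}\qquad\mbox{if } d=3 .
\]
Then $T_*=\infty$ and $U$ is bounded in $\cH$. In particular, such data from
$\cH_*$ generate unique global strong solutions.
\end{enumerate}
\end{theorem}

The conditions in (3) are the usual ground state thresholds. They hold in a
neighbourhood of zero in $\cH$.

\begin{remark}
For $d=3$ we leave open whether uniqueness holds for all $U_0\in\cH$. It does
hold generically in any open set $\mathcal O\subset\cH$ of data whose maximal
weak solutions are global. Indeed, by (1) each point of $\mathcal O\cap\cH_*$
has a neighbourhood such that all solutions starting there stay within $1/j$ of
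each other on $[0,j]$. The union of these neighbourhoods is open and dense in
$\mathcal O$. Intersecting over $j=1,2,\dots$ we get a dense $G_\delta$ set of
data with a unique solution.
\end{remark}

To describe the long-time behaviour we introduce the sets
\[
\frA_R=\{U(0):\ U \mbox{ is a weak solution on $\R$ bounded by } R\}.
\]
By a global attractor of a semiflow we mean a compact, strictly invariant set
which attracts bounded sets uniformly.

\begin{theorem}\label{th:attr}
Let $\alpha,\gamma>0$. For every $R>0$ the set $\frA_R$ is compact in $\cH$,
and ${\rm dist}_\cH(U(t),\frA_R)\to0$ as $t\to\infty$, uniformly over all weak
solutions on $[0,\infty)$ bounded by $R$. In addition:
\begin{enumerate}
\item[\bf(1)] $\frA_R$ has finite fractal dimension in $\cH$.
\item[\bf(2)] Every weak solution on $\R$ bounded by $R$ satisfies
$(n;E)\in C^\infty(\R;H_2\times H_2)$ and
\[
\sup_{t\in\R}\big\{\|\partial_t^kn(t)\|_2+\|\partial_t^kE(t)\|_2\big\}
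\le C_{R,k},\qquad k=0,1,\dots
\]
\item[\bf(3)] If $f,g\in C^\infty(\overline\Om)$, then all derivatives of these
solutions in $x$ and $t$ are bounded on $\overline\Om\times\R$, uniformly with
respect to the solution.
\item[\bf(4)] Let $d=2$ and $\eta=\min\{\alpha,2\gamma\}$. Assume that
$\varrho\ge\|g\|/\gamma$ and $c_2\varrho^2<8\gamma\eta(2\gamma+\eta)^{-2}$.
Then weak solutions generate a continuous semiflow on
$\{U\in\cH:\|E\|\le\varrho\}$. For all large $R$ the set $\frA_R$ is its global
attractor.
\item[\bf(5)] Let $d=3$. There are $\delta,R>0$, which depend only on $\Om$,
$\alpha/\gamma$ and an upper bound for $\gamma$, with the following property.
If $\|f\|+\|g\|\le\delta\gamma$, then all maximal weak solutions with
$\|U_0\|_\cH\le\delta$ are global and bounded by $R$. Hence they are attracted
by $\frA_R$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{th:wp}}\label{sec:wp}

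Unless otherwise stated, constants may depend on $\Om,\alpha,\gamma,f,g$ and on
fixed exponents. The letters $L,M,N$ denote dyadic numbers $1,2,4,\dots$

\subsection{Estimates for the linear problem}

Let $\chi_j$ be the projector onto the modes with $j\le\lambda_k<j+1$. We use
the following result of Smith and Sogge (see \cite[Theorem~1.1]{SS} for $d=2$
and the last section of \cite{SS} for $d=3$):
\begin{equation}\label{SS}
\|\chi_ju\|_{L_q}\le Cj^{\,d(1/2-1/q)-1/2}\|u\|,\qquad q_d\le q\le\infty,
\quad q_2=8,\quad q_3=5 .
\end{equation}
Interpolation between $q=2$ and $q=q_d$ gives
$\|\chi_ju\|_{L_4}\lesssim j^{(d-1)/6}\|u\|$. The gradient of $\chi_ju$ obeys
the same $L_4$ and $L_\infty$ bounds with an extra factor $j$. This follows
from the elliptic estimate $\|v\|_{W^2_q}\lesssim\|Av\|_{L_q}$, $q=4,q_d$, and
the inequalities
\[
\|\nabla v\|_{L_q}^2\lesssim\|v\|_{L_q}\|v\|_{W^2_q},\qquad
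\|\nabla v\|_{L_\infty}\lesssim\|\nabla v\|_{L_q}^{1-d/q}\|v\|_{W_q^2}^{d/q}.
\]
Put $\nabla_Nu=(u,N^{-1}\nabla u,N^{-2}Au)$. Suppose that $u$ contains only
modes with $1\le\lambda_-\le\lambda_k\le\lambda_+\le N$. Summing over clusters
by the Cauchy--Schwarz inequality we get
\begin{equation}\label{band}
\begin{aligned}
\|\nabla_Nu\|_{L_4}&\lesssim
\lambda_+^{(d-1)/6}(\lambda_+-\lambda_-+1)^{1/2}\|u\|,\\
\|\nabla_Nu\|_{L_\infty}&\lesssim
\lambda_+^{(d-1)/2}(\lambda_+-\lambda_-+1)^{1/2}\|u\|.
\end{aligned}
\end{equation}

We write functions on $\R\times\Om$ as
$u=(2\pi)^{-1/2}\sum_k\int e^{-i\sigma t}\hat u(\sigma,k)\,d\sigma\,e_k$, so
that $i\partial_t-A$ has the symbol $\sigma-a_k$. Let
\[
\rho=\max\{\lambda_k,|\sigma|^{1/2}\},\quad
\vartheta=1+\frac{|\sigma-a_k|}{\rho},\quad
\|u\|_{s,b}^2=\sum_k\int\rho^{2s}\vartheta^{2b}|\hat u|^2d\sigma ,
\]
and $[u]_b=\|u\|_{0,b}$. We have $1\le\vartheta\le3\rho$, and at each point
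$(\sigma,k)$
\begin{equation}\label{dich}
\mbox{either}\quad |\sigma|\ge\rho^2/4\quad\mbox{or}\quad\vartheta\ge\rho/2 .
\end{equation}
The definitions also give
\begin{gather}
\|u\|_{1,0}\lesssim\|u\|_{L_2(\R;H_1)}+\|u_t\|_{L_2(\R;H_{-1})},\label{X10}\\
\|u\|_{s,b}\le\|u\|_{s,b-1}+\|(i\partial_t-A)u\|_{s-1,b-1}.\label{basic}
\end{gather}

Let $u_N$, $u_{\le N}$, $u_{>N}$ be the parts of $u$ with $N/2<\rho\le N$,
$\rho\le N$, $\rho>N$. We split $u_N=u_N'+u_N''$, where $u_N'$ is the part with
$|\sigma-a_k|<N^2/16$. Then
\begin{equation}\label{far}
[u_N'']_0\lesssim N^{-b}[u_N]_b,\qquad b\ge0 .
\end{equation}
For $N\ge4$ we have $\max\{a_k,|\sigma|\}>3N^2/16$ on the Fourier support of
$u_N$. Hence
\begin{equation}\label{near}
a_k>N^2/8\quad\mbox{and}\quad|\sigma|>N^2/8\quad
\mbox{on the Fourier support of } u_N' .
\end{equation}

For $M\le N$ we put $\beta=\min\{(MN)^{1/2},M^{3/2}\}$. Taking geometric means,
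\begin{equation}\label{beta}
\beta\le M^sN^{3/4-s/2},\qquad 1/2\le s\le3/2 .
\end{equation}
Given $N$, let $I_j=[j/N,(j+1)/N]$ and
$\tn{F}_q^2=\sum_{j\in\mathbb Z}\|F\|^2_{L_q(\Om;L_2(I_j))}$.

\begin{lemma}\label{le:sq}
For $M\le N$ we have $\tn{\nabla_Nv_M}_\infty\lesssim\beta[v_M]_{5/8}$. If
$N/2\le M\le N$, then $\tn{\nabla_Nv_M}_4\lesssim N^{1/3}[v_M]_{5/8}$. For $d=2$
these bounds hold with the additional factors $M^{-1/2}$ and $N^{-1/6}$
respectively.
\end{lemma}

\begin{proof}
Take a Schwartz function $\psi$ with Fourier support in $[-1,1]$ and
$|\psi|\ge1$ on $[0,1]$, and put $\psi_j(t)=\psi(Nt-j)$. Let $v^\ell$ be the
part of $v_M$ with $\ell N\le\sigma-a_k<(\ell+1)N$. For fixed $\sigma$, the
time Fourier transform of $\psi_jv^\ell$ contains only modes whose eigenvalues
$a_k$ lie in an interval of length $3N$. So (\ref{band}) applies with
$\lambda_+\le M$ and $\lambda_+-\lambda_-\le3N/\lambda_+$. Here
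\[
\lambda_+^{d-1}(\lambda_+-\lambda_-+1)\lesssim\min\{M^{d-2}N,M^d\}
=M^{d-3}\beta^2 .
\]
Plancherel's theorem in $t$ and Minkowski's inequality give
\[
\|\nabla_Nv^\ell\|_{L_\infty(\Om;L_2(I_j))}\le
\|\nabla_N\psi_jv^\ell\|_{L_\infty(\Om;L_2(\R))}
\lesssim M^{(d-3)/2}\beta\,[\psi_jv^\ell]_0 .
\]
The first bound follows, because $\sum_j|\psi_j|^2\le C$ and
$\sum_\ell[v^\ell]_0\lesssim[v_M]_{5/8}$. The last inequality holds since
$\vartheta\gtrsim1+|\ell|$ on the Fourier support of $v^\ell$ and $5/8>1/2$.

For the second bound we may assume $M\ge4$. By (\ref{near}) the same argument
applies to $v_M'$ in $L_4$, with $\lambda_+-\lambda_-\le C$. It gives the
factor $N^{(d-1)/6}$. By (\ref{band}) and (\ref{far}) the remaining part
satisfies
\[
\tn{\nabla_Nv_M''}_4\le\|\nabla_Nv_M''\|_{L_2(\R;L_4)}
\lesssim N^{(d-1)/6+1/2-5/8}[v_M]_{5/8}. \qedhere
\]
\end{proof}

Let $J$ be a compact interval or the whole line. For a real function $\mu$ on
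$J\times\Om$ and $0\le l\le1$ we put
\[
|\mu|_l=\operatorname*{ess\,sup}_{J}\big(\|\mu\|_{-l}+\|\mu_t\|_{-l-1}\big),
\qquad T_\mu(u,v)=\int_J\la\mu,u\bar v\ra\,dt .
\]
Note that $|T_\mu(u,v)|=|T_\mu(v,u)|$. The constants below do not depend on $J$.

\begin{lemma}\label{le:block}
Let $|\mu|_l\le1$ and $M\le N$. Then
\begin{align}
|T_\mu(u_N,v_M)|&\lesssim N^lM^{3/2}[u_N]_0[v_M]_0,\label{b1}\\
|T_\mu(u_N,v_M)|&\lesssim N^l\beta\,[u_N]_0[v_M]_{5/8},\label{b2}\\
|T_\mu(u_N,v_M)|&\lesssim N^{l+2/3}[u_N]_{5/8}[v_M]_{5/8}
&&\mbox{if } M\ge N/2,\label{b3}\\
|T_\mu(u_N',v_M)|&\lesssim N^{l-1}M^{3/2}[u_N]_{5/8}[v_M]_{5/8}
&&\mbox{if } M\le N/4 .\label{b4}
\end{align}
If $M\ge N/2$, the indices $0$ and $5/8$ in (\ref{b2}) can be interchanged. If
$J=\R$, both indices in (\ref{b4}) can be replaced by $0$. For $d=2$ all the
bounds hold with the additional factor $M^{-1/3}$.
\end{lemma}

\begin{proof}
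Let $\tilde\mu=(1+N^{-2}A)^{-1}\mu$. Then $\|\tilde\mu\|\le N^l$ and
$\|\tilde\mu_t\|\le N^{l+1}$. Integrating $\tilde\mu_t$ over $I_j\cap J$ we get
\begin{equation}\label{slow}
\|\tilde\mu\|_{L_2(\Om;L_\infty(I_j\cap J))}\le2N^l .
\end{equation}
The product $u_N\bar v_M$ is smooth in $x$ and vanishes on $\partial\Om$. Hence
\[
T_\mu(u_N,v_M)=\int_J\!\int_\Om\tilde\mu\Psi\,dx\,dt,\qquad
\Psi=(1+N^{-2}A)(u_N\bar v_M),
\]
and $|\Psi|\lesssim|\nabla_Nu_N||\nabla_Nv_M|$ pointwise. By (\ref{band}),
\begin{equation}\label{Psi}
\|\Psi(t)\|\lesssim M^{d/2}\|u_N(t)\|\,\|v_M(t)\| ,
\end{equation}
which proves (\ref{b1}). By (\ref{slow}) and H\"older's inequality,
\[
|T_\mu(u_N,v_M)|\lesssim N^l\tn{\nabla_Nu_N}_{q_1}\tn{\nabla_Nv_M}_{q_2},
\qquad 1/q_1+1/q_2=1/2 .
\]
With $(q_1,q_2)=(2,\infty)$, $(\infty,2)$ and $(4,4)$, Lemma~\ref{le:sq} gives
both versions of (\ref{b2}) and also (\ref{b3}).

To prove (\ref{b4}) we form $\Psi$ with $u_N'$ in place of $u_N$. By
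(\ref{near}) its time frequencies satisfy $N^2/16\le|\sigma|\le2N^2$. So
$\Psi=\partial_t(\zeta*\Psi)$ with a kernel $\zeta(t)$ such that
$\|\zeta\|_{L_1(\R)}\lesssim N^{-2}$. Integration by parts yields
\[
|T_\mu(u_N',v_M)|\lesssim
N^{l-1}\|\Psi\|_{L_1(\R;H)}+N^{l-2}\|\Psi\|_{L_\infty(\R;H)} ,
\]
where the second term is absent if $J=\R$. It remains to use (\ref{Psi}) and
the bound $\sup_t\|u_N'(t)\|\lesssim N^{1/2}[u_N]_{5/8}$, together with its
analogue for $v_M$. These bounds follow from the Cauchy--Schwarz inequality in
$\sigma$.
\end{proof}

We now sum the blocks. For a pair $(N_1,N_2)$ we write $N$ for the larger and
$M$ for the smaller number. If $\mu\in L_\infty(J;H)$, then $T_\mu$ is
continuous on $L_2(\R;H_1)\times L_2(\R;H_1)$. In that case $T_\mu(u,v)$ is the
sum of its blocks.

\begin{lemma}\label{le:sum}
{\bf(a)} Let $J=\R$ and $u\in L_2(\R;H_1)$. Assume that either $b=5/8$ and
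$0\le s\le6/5$, or $b=7/8$ and $s=0$. Then
\[
\|\mu u\|_{s-1+1/50,\,b-1}\lesssim|\mu|_0\|u\|_{s,b}.
\]
{\bf(b)} If $1\le s\le6/5$, then for every $N$
\[
\sum_{\max\{N_1,N_2\}=N}|T_\mu(u_{N_1},v_{N_2})|\lesssim
N^{7/4-2s}|\mu|_1\|u_{\le N}\|_{s,5/8}\|v_{\le N}\|_{s,5/8}.
\]
{\bf(c)} Let $0<\eps\le1/60$ and $l=1/2+\eps$. Put $s_\eps=7/6+2\eps$ if $d=3$
and $s_\eps=1$ if $d=2$. Then
\[
\sum_{N_1,N_2}|T_\mu(u_{N_1},v_{N_2})|\lesssim
|\mu|_l\|u\|_{s_\eps,5/8}\|v\|_{-\eps/2,7/8}.
\]
\end{lemma}

\begin{proof}
We normalize $\mu$ to have norm one. When $M\le N/4$ we split the factor of
frequency $N$ into its two parts. We apply (\ref{b4}) to the first part. To the
second we apply (\ref{far}) together with (\ref{b1}) or (\ref{b2}).

(a) By duality it suffices to prove that
\[
|T_\mu(u_{N_1},v_{N_2})|\lesssim
N^{-1/40}\|u_{N_1}\|_{s,b}\|v_{N_2}\|_{1-s,1-b}.
\]
In each case we compute the factor in front of these two norms.

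Let $M\ge N/2$. We use (\ref{b3}) for the part of $v_{N_2}$ with
$\vartheta\le N^{1/3}$ and (\ref{b2}) for the rest. The factor is
$N^{-1}(N^{2/3+b/3}+N^{1-(1-b)/3})\lesssim N^{-1/24}$.

Let $N_2=M\le N/4$. Then (\ref{b4}) and (\ref{b1}) give
\[
(N^{-1}+N^{-b})M^{3/2}N^{-s}M^{s-1}\lesssim M^{1/2}N^{-b}\le N^{-1/8}.
\]

Let $N_1=M\le N/4$. Then (\ref{b4}) and (\ref{b2}) give
\[
\big(N^{-1}M^{3/2}+N^{b-1}\beta\big)N^{-1}(N/M)^s .
\]
For $b=7/8$, $s=0$ this is at most $2N^{-1/8}$, since $\beta\le N$. For $b=5/8$
the worst case is $s=6/5$. Then $\beta\le M^{6/5}N^{3/20}$ by (\ref{beta}), and
we get at most $N^{-1/2}+N^{-1/40}$.

(b) For $M\ge N/2$ estimate (\ref{b3}) gives the factor $N^{5/3-2s}$. For
$M\le N/4$ estimates (\ref{b4}), (\ref{b2}) and (\ref{beta}) give
\[
\big(M^{3/2}+N^{3/8}\beta\big)(MN)^{-s}\le N^{3/2-2s}+N^{9/8-3s/2}.
\]
Each of these three exponents is at most $7/4-2s-1/40$. This absorbs the
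summation over $M$.

(c) Write $s=s_\eps$. It suffices to bound each block by
$CN^{-\eps}\|u_{N_1}\|_{s,5/8}\|v_{N_2}\|_{0,7/8}$. Estimate (\ref{b3}) gives
the factor $N^{l+2/3-s}=N^{-\eps}$ if $d=3$, and $N^{\eps-1/6}$ if $d=2$.
Estimate (\ref{b4}) gives at most $N^{l-1}M^{3/2-s}\le N^{-1/6}$ if $d=3$, and
$N^{l-1}M^{1/6}\le N^{\eps-1/3}$ if $d=2$. Estimate (\ref{b2}) gives at most
$N^{l-7/8}\beta/M$ if $N_1=M$, and $N^{l-5/8}\beta/N$ if $N_2=M$. The last two
factors do not exceed $N^{\eps-1/8}$, since $\beta\le MN^{1/4}$ and
$\beta\le N$.
\end{proof}

We finish with a standard identity for the wave operator. The form
\[
\cV_l(m)=\tfrac12\|m_t\|_{-1-l}^2+\tfrac12\|m\|_{-l}^2
+\tfrac\alpha2\Big[\la m_t,A^{-1-l}m\ra+\tfrac\alpha2\|m\|_{-1-l}^2\Big]
\]
is equivalent to $\|m_t\|_{-1-l}^2+\|m\|_{-l}^2$. Let
$m_{tt}+\alpha m_t+A(m+q)=\Phi$, and put $\nu=A^{-l}(m_t+\frac\alpha2m)$. The
multiplier $A^{-1}\nu$ gives
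\[
\frac{d}{dt}\cV_l+\frac\alpha2\big(\|m_t\|_{-1-l}^2+\|m\|_{-l}^2\big)
=\la\nu,A^{-1}\Phi-q\ra .
\]
Consequently
\begin{equation}\label{wave}
\frac{d}{dt}\cV_l(m)+\kappa\cV_l(m)\le\la\nu,A^{-1}\Phi-q\ra
\end{equation}
with a constant $\kappa\in[0,2\gamma]$, which we take positive if
$\alpha\gamma>0$. The identity also shows that the linear wave semigroup is
bounded in every space $H_s\times H_{s+1}$, and exponentially stable if
$\alpha>0$.

\subsection{Existence}\label{sec:ex}

We use Galerkin approximations, with $P_{\le L}$ applied to the nonlinear
terms, the loads and the data. They satisfy (\ref{energy}), as one sees from
the multipliers $A^{-1}n_t$ and $E_t+\gamma E$. The energy is not coercive, so
we argue as in \cite[Chapter~3]{Caz}. We have
\[
\|U\|_\cH^2\le2\cE(U)+2\|E\|_{L_4}^4+C .
\]
Let $\|U_0\|_\cH\le R$ and $|t|\le1$. As long as $\|U\|_\cH\le R'$, we have
$|\frac{d}{dt}\cE|\le C_{R'}$ and
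\[
\|E(t)-E(0)\|_{L_4}\lesssim
\|E(t)-E(0)\|_{-1}^{1/8}\|E(t)-E(0)\|_1^{7/8}\le C_{R'}|t|^{1/8}.
\]
So $\|U(t)\|_\cH^2\le C_R+C_{R'}|t|^{1/8}$. A continuity argument gives numbers
$R'\ge R$ and $\tau_R\in(0,1]$, depending only on $R$, such that
\begin{equation}\label{local}
\|U(t)\|_\cH\le R'\quad\mbox{for}\quad|t|\le\tau_R .
\end{equation}

By (\ref{timeder}) and the Arzel\`a--Ascoli theorem, a subsequence converges
weakly in $\cH$, uniformly in $t$. Its $E$-component converges strongly in
$L_4$, uniformly in $t$, so the limit is a weak solution. The same compactness
holds for any sequence of weak solutions with a common bound.

Weak solutions can be concatenated. Thus maximal solutions exist. Moreover, any
weak solution on $[0,T]$ bounded by $R$ extends to a weak solution on
$[-\tau_R,T+\tau_R]$ bounded by $R'$. Below we always fix such an extension.

\subsection{Regularity by time shifts}\label{sec:shift}

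We write $\delta_hu=u(\cdot+h)-u$ and $D_h=h^{-1}\delta_h$. From now on $J$ is
a compact interval, $J^\tau$ is its closed $\tau$-neighbourhood, and
\[
\|E\|_{X^s(J)}=\inf\{\|F\|_{s,5/8}:\ F=E\mbox{ on }J\}.
\]
In the next two lemmas $|J|\le3$, $0<\tau\le1$, and $U$ is any weak solution on
$J^\tau$ bounded by $R$. The constants depend on $R$ and $\tau$.

\begin{lemma}\label{le:A}
We have $\|E\|_{X^1(J)}\le C$. Let $1<s\le6/5$, $s<s_1\le2$ and $K\ge1$. If
$\|E(t)-E(t')\|\le K|t-t'|^{s_1/2}$ on $J^\tau$, then $\|E\|_{X^s(J)}\le CK$.
\end{lemma}

\begin{proof}
Let $F=\theta E$, where $\theta(t)$ is smooth, supported in $J^\tau$ and equal
to one on $J$. We continue $n$ outside $J^\tau$ by its endpoint values. Then
$|n|_0\le C$ on $\R$, and
\[
(i\partial_t-A)F=nF+G,\qquad G=i(\theta'-\gamma\theta)E+\theta g .
\]
By (\ref{timeder}) and (\ref{X10}), both $F$ and the first term of $G$ are
bounded in $\|\cdot\|_{1,0}$. By (\ref{dich}) we have
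$\rho^{1/5}\vartheta^{-3/8}\lesssim1+|\sigma|$, which takes care of $\theta g$.
Thus $\|G\|_{1/5,-3/8}\le C$. Now (\ref{basic}) and Lemma~\ref{le:sum}(a) give
\[
\|F\|_{s,5/8}\le\|F\|_{s,-3/8}+C+C\|F\|_{s-1/50,\,5/8},
\qquad 1/50\le s\le6/5 .
\]
For $s\le3/8$ we have $\|F\|_{s,5/8}\lesssim\|F\|_{1,0}$. After finitely many
steps we obtain
\[
\|F\|_{s,5/8}\le C\big(1+\|F\|_{s,-3/8}\big),\qquad s\le6/5 .
\]
The case $s=1$ is the first assertion. For the second, (\ref{dich}) gives
$\rho^s\vartheta^{-3/8}\lesssim\rho+|\sigma|^{s/2}$. The hypothesis implies
$\|\delta_hF\|_{L_2(\R;H)}\le CKh^{s_1/2}$. Since $s<s_1$, the norm of $F$ in
$H^{s/2}(\R;H)$ is at most $CK$.
\end{proof}

\begin{lemma}\label{le:B}
Let $1\le s\le6/5$ and $\|E\|_{X^s(J^\tau)}\le K$. Then for all $t_0,t\in J$
and $0<h\le\tau$
\[
\Big|\,\|\delta_hE(t)\|^2-e^{-2\gamma(t-t_0)}\|\delta_hE(t_0)\|^2\Big|
\le CK^2h^{s+1/8}.
\]
\end{lemma}

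\begin{proof}
The function $w=\delta_hE$ solves
$iw_t-(A+n(\cdot+h))w+i\gamma w=(\delta_hn)E$. Hence
\begin{equation}\label{shift}
\frac{d}{dt}\|w\|^2+2\gamma\|w\|^2=2h\,\Im\la D_hn,E\bar w\ra .
\end{equation}
Let $F$ extend $E$ from $J^\tau$, with $\|F\|_{s,5/8}\le2K$. The quantity to be
estimated is at most $2h|T_\mu(F,\delta_hF)|$, where the integral is taken
between $t_0$ and $t$ and $\mu=e^{2\gamma(\cdot-t)}D_hn$. We have $|\mu|_1\le C$
by (\ref{timeder}), and
$\|\delta_hF_{\le N}\|_{s,5/8}\lesssim K\min\{1,hN^2\}$. So
Lemma~\ref{le:sum}(b) gives the bound
\[
CK^2h\sum_NN^{7/4-2s}\min\{1,hN^2\}\le CK^2h^{s+1/8},
\]
because $-2<7/4-2s<0$.
\end{proof}

The gain of $1/8$ in Lemma~\ref{le:B} lets us alternate the two lemmas. To
start we need a bound at $t=0$. The function $z=E-P_{\le N}E_0$ solves
\[
iz_t-(A+n)z+i\gamma z=(A+n-i\gamma)P_{\le N}E_0+g .
\]
Hence $\|z(h)\|\le\|z(0)\|+C_Rh(1+\|P_{\le N}E_0\|_2)$. For
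$0<h\le\min\{N^{-2},\tau_R\}$ this gives
\begin{equation}\label{start}
\|\delta_hE(0)\|\le C_RN^{-1}\omega_N,\qquad
\omega_N=N\|P_{>N}E_0\|+N^{-1}\big(1+\|P_{\le N}E_0\|_2\big).
\end{equation}
The map $E_0\mapsto(\omega_N)$ is Lipschitz from $H_1$ to $\ell_2$. If
$E_0\in H_s$ with $1\le s\le2$, then $\omega_N\lesssim N^{1-s}$, and so
$\|\delta_hE(0)\|\le Ch^{s/2}$.

\begin{proposition}\label{pr:reg}
Let $U$ be a weak solution bounded by $R$, and let $|J|\le1$.

{\bf(a)} Let $U$ be defined on $[0,T]\supset J$. If $E_0\in H_{s_0}$, where
$7/6<s<s_0\le2$ and $s\le6/5$, then $\|E\|_{X^s(J)}\le C(1+T)$. The constant
depends on $R$ and $\|E_0\|_{s_0}$.

{\bf(b)} If $\gamma>0$ and $U$ is defined on $\R$, then
$\|E\|_{X^{6/5}(J)}\le C_R$.
\end{proposition}

\begin{proof}
(a) We work on $[-\tau_R,T+\tau_R]$ and take $\tau=\tau_R/8$. Each of the five
steps below shortens this interval by $\tau$ at both ends. Lemma~\ref{le:A}
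gives a uniform $X^1$ bound. Lemma~\ref{le:B}, applied on consecutive intervals
of length at most one, then yields
\begin{equation}\label{step1}
\|\delta_hE(t)\|^2\le e^{-2\gamma t}\|\delta_hE(0)\|^2+C_R(1+T)h^{9/8}.
\end{equation}
If $\gamma>0$, the errors form a geometric series and the factor $1+T$ can be
dropped. By (\ref{start}) and Lemma~\ref{le:A}, the $X^{11/10}$ norms of $E$
are at most $C(1+T)^{1/2}$. Lemma~\ref{le:B} with $s=11/10$ gives
\[
\|\delta_hE(t)\|^2\le Ch^{s_0}+C(1+T)^2h^{49/40}.
\]
Since $49/40>6/5$, a last application of Lemma~\ref{le:A} proves (a).

(b) We follow the same steps, but send the initial time to $-\infty$. The
initial terms disappear. We get first $\|\delta_hE(t)\|^2\le C_Rh^{9/8}$ and
then $\|\delta_hE(t)\|^2\le C_Rh^{49/40}$, for all $t\in\R$.
\end{proof}

\subsection{Continuity and the energy equality}

\begin{lemma}\label{le:tail}
Let $U$ be a weak solution on $[0,T]$ bounded by $R$. For $t\in[0,T]$ and
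$L\ge L_0(R)$ we have
\[
\|P_{>L}U(t)\|_\cH^2\le C_Re^{-\kappa t}
\Big(\|P_{>L}U_0\|_\cH^2+\sum_{N\ge L}\omega_N^2\Big)+C_R(1+T)L^{-1/8}.
\]
If $\alpha\gamma>0$, the factor $1+T$ can be dropped.
\end{lemma}

\begin{proof}
Let $h=N^{-2}$, and let $E^*$ be the mean value of $E$ over $[t,t+h]$. By
(\ref{ZE}) and (\ref{timeder}) we have $\|AE^*-iD_hE(t)\|_{-1/2}\le C_R$.
Therefore
\[
\|P_{>N}E(t)\|\le\|E(t)-E^*\|+\|P_{>N}E^*\|
\le C\sup_{0<h'\le h}\|\delta_{h'}E(t)\|+C_RN^{-3/2}.
\]
Estimate (\ref{step1}) did not use any extra regularity of $E_0$. Together with
(\ref{start}) it gives
\[
N^2\|P_{>N}E(t)\|^2\le C_Re^{-2\gamma t}\omega_N^2+C_R(1+T)N^{-1/4}.
\]
Summing over $N\ge L$ we get the required bound for $\|P_{>L}E(t)\|_1^2$.

For the wave component let $\Pi=P_{\le L'}P_{>L}$, $m=\Pi n$ and
$\nu=m_t+\frac\alpha2m$. Then $|\nu|_1\le C_R$ and $\|\nu\|_{-2}\le C_RL^{-1}$.
Let $J=[t_0,t]$ with $|J|\le1$. By Lemma~\ref{le:A} there is an extension $F$
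of $E$ from $J$ with $\|F\|_{1,5/8}\le C_R$. Inequality (\ref{wave}) with $l=0$
gives
\[
\cV_0(m(t))\le e^{-\kappa(t-t_0)}\cV_0(m(t_0))+C_RL^{-1}+|T_\mu(F,F)|,
\qquad \mu=e^{\kappa(\cdot-t)}\nu .
\]
By Lemma~\ref{le:sum}(b), the blocks with $N>L^{1/2}$ contribute at most
$C_RL^{-1/8}$. By (\ref{Psi}),
$\|F_{N_1}\bar F_{N_2}\|_{L_1(\R;H_2)}\le C_RNM^{1/2}$. So the other blocks
contribute at most $C_RL^{-1}L^{3/4}$. We iterate over consecutive intervals
and let $L'\to\infty$.
\end{proof}

By Lemma~\ref{le:tail} the continuous functions $P_{\le L}U$ converge to $U$
uniformly. So $U\in C([0,T];\cH)$.

To prove (\ref{energy}), put $E^+=E(\cdot+h)$ and
$\cI_h=-h^{-1}\Im(E^+,E)=-\Im(D_hE,E)$. Equation (\ref{ZE}) shows that
$\cI_h\to\cI(U)$ in $L_1(0,T)$ as $h\to0$, and that
\[
\frac{d}{dt}\cI_h+2\gamma\cI_h+\Re(g,D_hE)=\Re\la D_hn,E^+\bar E\ra .
\]
For $m=P_{\le L}n$ equation (\ref{Zn}) gives
\[
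\frac12\frac{d}{dt}\big(\|m_t\|_{-1}^2+\|m\|^2\big)+\alpha\|m_t\|_{-1}^2
-\la m_t,A^{-1}f\ra=-\la m_t,|E|^2\ra .
\]
We test both identities with a real smooth function $\phi$ supported in an
interval $J\subset(0,T)$, $|J|\le1$. Let $F$ extend $E$ from a neighbourhood of
$J$, with $\|F\|_{1,5/8}<\infty$. The right-hand sides become
\[
\Re T_{\phi D_hn}(F(\cdot+h),F)\qquad\mbox{and}\qquad-T_{\phi m_t}(F,F).
\]
By Lemma~\ref{le:sum}(b), in both expressions the blocks with a given $N$ are
$O(N^{-1/4})$, uniformly in $h$ and $L$. Both $D_hn$ and $m_t$ converge to
$n_t$ weakly-$*$ in $L_\infty(J;H_{-1})$, so we can pass to the limit in each
block. By dominated convergence the two expressions tend to $S$ and $-S$, where
$S=\Re\sum T_{\phi n_t}(F_{N_1},F_{N_2})$. Adding the limiting identities we
obtain (\ref{energy}).

The proof of (\ref{local}) used only continuity, (\ref{timeder}) and
(\ref{energy}). It therefore applies to every weak solution. Suppose that
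$T_*<\infty$ and that $\|U(t)\|_\cH$ does not tend to infinity. Then $U$ is
bounded near $T_*$, has a weak limit there and can be continued. This
contradicts maximality.

\subsection{Uniqueness and the Lipschitz property}

Fix $\eps$, $l$ and $s_\eps$ as in Lemma~\ref{le:sum}(c). We measure differences
of solutions in the space $\cX=H_{-1-l}\times H_{-l}\times H$. Given two weak
solutions $U^1$ and $U^2$, consider the linear system for $V=(m_t;m;w)$:
\begin{equation}\label{lin}
\begin{aligned}
&m_{tt}+\alpha m_t+A(m+q)=\Phi,\qquad q=\Re\big((E^1+E^2)\bar w\big),\\
&iw_t-(A+n^1)w+i\gamma w=mE^2+G .
\end{aligned}
\end{equation}
The difference $U^1-U^2$ solves (\ref{lin}) with $\Phi=G=0$.

\begin{proposition}\label{pr:diff}
Let $J=[t_0,t_1]$ with $|J|\le1$. Let $U^1,U^2$ be bounded by $R$ on $J$, and
let $\|E^i\|_{X^{s_\eps}(J)}\le K$, where $K\ge1$. For a solution
$V\in L_\infty(J;\cH)$ of (\ref{lin}) put $y=\|w\|^2+\cV_l(m)$ and
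\[
Y=\sup_J\|V\|_\cX,\quad Y_0=\sup_J\|w\|_{-2},\quad
Z=\sup_J\big(\|G\|+\|\Phi\|_{-1-l}\big).
\]
Then for $t\in J$
\begin{equation}\label{key}
y(t)\le e^{-\kappa(t-t_0)}y(t_0)+C_RK^2(Y+Z)^{2-\eps/6}(Y_0+Z)^{\eps/6}.
\end{equation}
\end{proposition}

\begin{proof}
We continue $n^1$ outside $J$ by its endpoint values, and $w$ by the
corresponding groups $e^{-it(A+n^1(t_j))}$, $j=0,1$. Let $W=\theta w$, where
the cut-off $\theta$ equals one on $J$ and is supported in $J^1$. Then
\[
(i\partial_t-A)W=n^1W+\tilde G,\qquad
\tilde G=i\theta'w+{\bf1}_J\,(mE^2-i\gamma w+G).
\]
By (\ref{prod}) and duality,
$\|mE^2\|_{-1}\lesssim\|m\|_{-l}\|E^2\|_{s_\eps}$. Hence
$\|\tilde G\|_{-1,0}\le CK(Y+Z)$. The norm $[W]_{7/8}\lesssim\|W\|_{1,0}$ is
finite by (\ref{X10}). From (\ref{basic}) and Lemma~\ref{le:sum}(a) we get
\[
[W_{>L}]_{7/8}\le CK(Y+Z)+C_RL^{-1/50}[W]_{7/8},
\]
while $[W_{\le L}]_{7/8}\le CLY$. Taking $L=L(R)$ large we obtain
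$[W]_{7/8}\le C_RK(Y+Z)$. We also have
$\|W\|_{-3,7/8}\lesssim\|W\|_{L_2(\R;H_{-2})}\le C_RY_0$. By interpolation,
\begin{equation}\label{Wlow}
\|W\|_{-\eps/2,7/8}\le C_RK(Y+Z)^{1-\eps/6}Y_0^{\eps/6}.
\end{equation}

Let $\nu=A^{-l}(m_t+\frac\alpha2m)$. Since $V\in L_\infty(J;\cH)$ and $l>1/2$,
we have $m,\nu\in L_\infty(J;H)$. The multipliers $w$ and $A^{-1}\nu$ are
therefore admissible in (\ref{lin}). Using (\ref{wave}) we find
\begin{equation}\label{ydiff}
\frac{dy}{dt}+\kappa y\le2\Im\la m,E^2\bar w\ra
-\Re\la\nu,(E^1+E^2)\bar w\ra+CYZ .
\end{equation}
Next, $\|q\|_{-1/2}\le C_R\|w\|$ and
$\nu_t=A^{-l}\big(\Phi-A(m+q)-\frac\alpha2m_t\big)$. Since $l>1/2$, it follows
that $|m|_l+|\nu|_l\le C_R(Y+Z)$. We multiply (\ref{ydiff}) by
$e^{\kappa(\cdot-t)}$ and integrate over $[t_0,t]$. Then
Lemma~\ref{le:sum}(c) and (\ref{Wlow}) give (\ref{key}).
\end{proof}

Since $y$ is equivalent to $\|V\|_\cX^2$, estimate (\ref{key}) and Young's
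inequality imply
\begin{equation}\label{unit}
Y^2\le C_{R,K}\big(y(t_0)+Y_0^2+Z^2\big).
\end{equation}
Let $V=U^1-U^2$. The second equation in (\ref{lin}) gives
\begin{equation}\label{wt}
\|w_t\|_{-2}\le C_R\|V\|_\cX .
\end{equation}
So $Y_0\le Cy(t_0)^{1/2}+C_R|J|Y$. On short intervals (\ref{unit}) thus yields
$Y^2\le Cy(t_0)$. By iteration,
\begin{equation}\label{lip}
\|U^1(t)-U^2(t)\|_\cX\le Ce^{Ct}\|U^1(0)-U^2(0)\|_\cX,\qquad C=C_{R,K},
\end{equation}
as long as the bounds $R$ and $K$ hold.

Now let $U_0$ be as in statement (1). On any $[0,T]$ every weak solution with
this datum has a finite bound $K$. This follows from Lemma~\ref{le:A} if $d=2$,
and from Proposition~\ref{pr:reg}(a) with small $\eps$ if $d=3$. So (\ref{lip})
proves uniqueness.

Let $U_0^k\to U_0$, and choose $R>\sup_{[0,T]}\|U\|_\cH$. By (\ref{local}), for
large $k$ the solutions $U^k$ are bounded by $R'$ up to the time
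$\min\{\tau_R,T\}$. By compactness and uniqueness they converge weakly to $U$,
uniformly in $t$. By Lemma~\ref{le:tail} their high modes are uniformly small,
so the convergence is strong. In particular, the norms at the final time are at
most $R$ for large $k$. We repeat the argument on $[0,2\tau_R]\cap[0,T]$, and
so on. This proves (1).

\subsection{Strong solutions}

Let $U_0\in\cH_*$ and $\eps=1/60$. We first check that
$\|U(h)-U_0\|_\cX\le Ch$. For the $E$-component this follows from
(\ref{start}). The pair $(n_t-n_1;n-n_0)$ solves the first order form of the
linear wave equation, with zero data and the forcing term
$\big(f-\alpha n_1-A(n_0+|E|^2);\,n_1\big)$. By (\ref{prod}) this term is
bounded in $H_{-3/2}\times H$, and the claim follows from Duhamel's formula.

We apply Proposition~\ref{pr:diff} to $U^1=U(\cdot+h)$, $U^2=U$ and $V=D_hU$.
Here $Z=0$, $Y_0\le C_R$ by (\ref{timeder}), and $K\le C(1+T)$ by
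Proposition~\ref{pr:reg}(a). Summing over intervals of length at most one, we
see that the finite number $Y_*=\sup_{[0,T-h]}\|D_hU\|_\cX$ satisfies
\[
Y_*^2\le C+C(1+T)^3\,Y_*^{2-\eps/6}.
\]
Letting $h\to0$ we bound $\|E_t\|$ by a power of $1+T$. By (\ref{ZE}) and
(\ref{kato}) we have $\|E\|_2\le C_R(1+\|E_t\|)$. Since
$\|A|E|^2\|\lesssim\|E\|_2^2$, Duhamel's formula for (\ref{Zn}) gives
$(n_t;n)\in C([0,T];H\times H_1)$ and proves (\ref{poly}).

It remains to show that $E\in C([0,T_*);H_2)$. By (\ref{ZE}) it suffices to
prove that the weakly continuous function $E_t$ has a continuous norm in $H$.
Fix $t$. The function $z=E-E(t)$ solves
\[
iz_t-(A+n)z+i\gamma z=(A+n-i\gamma)E(t)+g .
\]
The right-hand side is continuous in $H$ and equals $iE_t(t)$ at time $t$. So
$\|D_hE(t)\|\le\|E_t(t)\|+o(1)$. Since $D_hE(t)\to E_t(t)$ weakly, we get
$\|D_hE(t)\|\to\|E_t(t)\|$ for every $t$. By (\ref{shift}) the functions
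$\|D_hE\|^2$ are Lipschitz on compact intervals, uniformly in $h$. Their limit
is therefore continuous, and (2) is proved.

Finally, under the hypotheses of (3) both $\|E\|$ and
\[
\cE(U)=\|E\|_1^2-\tfrac12\|E\|_{L_4}^4+\tfrac12\big\|n+|E|^2\big\|^2
+\tfrac12\|n_t\|_{-1}^2
\]
are conserved. It thus suffices to bound $\|E\|_1$. For $d=2$ we have
$\cE\ge(1-\frac12c_2\|E_0\|^2)\|E\|_1^2$. For $d=3$ the continuous function
$\xi=\|E\|\|E\|_1$ satisfies
\[
\xi^2-\tfrac12c_3\xi^3\le\|E_0\|^2\cE(U_0)<16/(27c_3^2).
\]
So $\xi$ never reaches the value $4/(3c_3)$. Theorem~\ref{th:wp} is proved.

\section{Global attractor}\label{sec:attr}

In this section $\alpha,\gamma>0$ and $\eps=1/60$. We first derive bounds in
$\cH$ and prove the attraction property. Then we establish a stabilizability
estimate on $\frA_R$, which gives boundedness in $\cH_*$ and finite dimension.
Applying the same estimate to second differences we obtain smoothness.

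\subsection{Dissipativity}

For $0<\eta<\alpha$ let
\[
\cW=\cE(U)+\eta\Big[\la n_t,A^{-1}n\ra+\frac\alpha2\|n\|_{-1}^2\Big].
\]
The bracket is at least $-(2\alpha)^{-1}\|n_t\|_{-1}^2$. By (\ref{energy}) and
(\ref{Zn}), every weak solution satisfies
\begin{align*}
\frac{d\cW}{dt}={}&-2\gamma\|E\|_1^2-\eta\|n\|^2-(\alpha-\eta)\|n_t\|_{-1}^2
-(2\gamma+\eta)(n,|E|^2)\\
&-2\gamma\Re(g,E)+\la n_t+\eta n,A^{-1}f\ra .
\end{align*}

Assume the hypotheses of statement (4). Since the inequality there is strict,
we can decrease $\eta$ slightly so that $\eta<\alpha$. By (\ref{mass}) the set
$\{\|E\|\le\varrho\}$ is forward invariant and contains all solutions bounded
on $\R$. On this set $|(n,|E|^2)|\le c_2^{1/2}\varrho\|n\|\|E\|_1$. We have
$(2\gamma+\eta)^2c_2\varrho^2<8\gamma\eta$, and in particular
$c_2\varrho^2<1$. Therefore
\[
c\|U\|_\cH^2-C\le\cW\le C\|U\|_\cH^2+C,\qquad \frac{d\cW}{dt}\le-c\cW+C .
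\]
So the solutions are global and there is an absorbing ball. This ball contains
every $\frA_R$.

In the setting of (5) we take $\eta=\alpha/2$ and use
$|(n,|E|^2)|\le C\|U\|_\cH^3$. There is $R>0$ such that, while
$\|U\|_\cH\le R$,
\[
c\|U\|_\cH^2-C\delta^2\le\cW\le C\|U\|_\cH^2+C\delta^2,\qquad
\frac{d\cW}{dt}\le\gamma\big(-c\cW+C\delta^2\big).
\]
Here $R,c,C$ depend only on $\Om$, $\alpha/\gamma$ and an upper bound for
$\gamma$. For small $\delta$ a continuity argument gives
$\|U(t)\|_\cH\le C\delta<R$ for all $t\ge0$.

Thus (4) and (5) follow from Theorem~\ref{th:wp} and the attraction property,
which we prove next.

\subsection{Asymptotic compactness}

Let $U^k$ be weak solutions on $[0,\infty)$ bounded by $R$, and let
$t_k\to\infty$. By Section~\ref{sec:ex}, a subsequence of $U^k(t_k+\cdot)$
converges weakly at each time to a weak solution $U$ on $\R$ bounded by $R$.
Lemma~\ref{le:tail} gives
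\[
\limsup_{k\to\infty}\|P_{>L}U^k(t_k)\|_\cH^2\le C_RL^{-1/8}.
\]
So $U^k(t_k)\to U(0)\in\frA_R$ strongly along this subsequence. This proves
uniform attraction. Every sequence in $\frA_R$ can be written as $U^k(t_k)$,
so $\frA_R$ is compact.

\subsection{Stabilizability estimate and dimension}

\begin{proposition}\label{pr:stab}
Let $U^1,U^2$ be weak solutions on $\R$ bounded by $R$. Let
$V\in L_\infty(\R;\cH)$ solve (\ref{lin}). Then for $t_0\le t$
\begin{multline}\label{stab}
\|V(t)\|_\cX\le C_Re^{-\kappa(t-t_0)/4}\|V(t_0)\|_\cX\\
+C_R\sup_{[t_0,t]}\big(\|w\|_{-2}+\|G\|+\|\Phi\|_{-1-l}\big).
\end{multline}
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:reg}(b) we can take $K=C_R$ on every interval of length
at most one. From (\ref{key}), Young's inequality and (\ref{unit}) we get
\[
y(t_0+1)\le e^{-\kappa/2}y(t_0)+C_R(Y_0^2+Z^2).
\]
We iterate this inequality and use (\ref{unit}) on the last interval.
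\end{proof}

Take $V=D_hU$ in (\ref{stab}) and let $t_0\to-\infty$. By (\ref{timeder}) we get
$\sup_\R\|D_hU\|_\cX\le C_R$. Hence $\|E_t\|\le C_R$, and $\|E\|_2\le C_R$ by
(\ref{ZE}) and (\ref{kato}). Since the wave semigroup is exponentially stable,
Duhamel's formula from $-\infty$ bounds $(n_t;n)$ in $H\times H_1$. Thus
\begin{equation}\label{strong}
\sup_{t\in\R}\big\{\|U(t)\|_{\cH_*}+\|E_t(t)\|\big\}\le C_R .
\end{equation}
In particular, solutions with data in $\frA_R$ are unique. They define maps
$S_t$ with $S_t\frA_R=\frA_R$.

For the dimension we use the covering argument of \cite{MaNe,CL}. By
(\ref{stab}) there is $T$ such that on $\frA_R$
\[
\|S_TU_0^1-S_TU_0^2\|_\cX\le\tfrac14\|U_0^1-U_0^2\|_\cX
+C_R\|E^1-E^2\|_{C([0,T];H_{-2})}.
\]
Let $B\subset\frA_R$ have diameter at most $r$ in $\cX$. By (\ref{lip}) and
(\ref{wt}), the corresponding functions $(E^1-E^2)/r$ lie in a fixed ball of
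$L_\infty(0,T;H)\cap W^1_\infty(0,T;H_{-2})$. This ball is precompact in
$C([0,T];H_{-2})$. So $B$ splits into at most $k_0$ parts whose images under
$S_T$ have diameter at most $r/2$. The number $k_0$ does not depend on $B$ or
$r$.

By invariance, $\frA_R$ is covered by $k_0^j$ of its subsets of diameter at most
$C2^{-j}$ in $\cX$, for every $j$. We have
$\|V\|_\cH^2\lesssim\|V\|_\cX\|V\|_{\cH_*}$, so by (\ref{strong}) their
diameters in $\cH$ are at most $C2^{-j/2}$. Hence the fractal dimension of
$\frA_R$ does not exceed $2\log_2k_0$. This proves (1).

\subsection{Smoothness in time}

Let $U$ be a weak solution on $\R$ bounded by $R$. We prove by induction on
$k\ge1$ that
\begin{equation}\label{ind}
\sup_{t\in\R}\Big\{\sum_{j<k}\|\partial_t^jU(t)\|_{\cH_*}
+\|\partial_t^kE(t)\|\Big\}\le C_{R,k}.
\end{equation}
The case $k=1$ is (\ref{strong}). We use the classical description of H\"older
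classes by second differences (Marchaud's inequality). Let $u$ be a bounded
continuous function on $\R$ with values in a Hilbert space, and let
$\sup_t\|\delta_h^2u\|\le Ch^\theta$ for $0<h\le1$. If $0<\theta<1$, then $u$
is H\"older continuous of order $\theta$. If $1<\theta\le2$, then $u_t$ is
bounded and H\"older continuous of order $\theta-1$.

Assume (\ref{ind}), and put
\[
u=\partial_t^{k-1}E,\qquad
\Gamma(h)=1+\sup_{t\in\R}\|D_hu(t)\|_{2-\eps},\qquad 0<h\le1 .
\]
We apply $D_h^2\partial_t^{k-1}$ to (\ref{Zn}) and (\ref{ZE}), and use the
Leibniz rule together with
\[
D_h^2(ab)=a(\cdot+2h)\,D_h^2b+2D_ha(\cdot+h)\,D_hb+(D_h^2a)\,b .
\]
We find that $V=D_h^2\partial_t^{k-1}U$ solves (\ref{lin}) with
$U^1=U(\cdot+2h)$ and $U^2=U$. The functions $G$ and $\Phi$ are linear
combinations of terms
\[
\cD^jn\;\cD^{k+1-j}E\qquad\mbox{and}\qquad
A\,\Re\big(\cD^jE\;\overline{\cD^{k+1-j}E}\big),\qquad 1\le j\le k ,
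\]
respectively. Here $\cD^j$ stands for a time shift composed with $j$ operators
$\partial_t$ or $D_h$, of which at most $k-1$ are $\partial_t$.

By (\ref{ind}), the functions $\cD^jn$ and $\cD^jE$ are bounded in $H$ for
$j\le k$, and $\cD^jE$ is bounded in $H_2$ for $j<k$. The function $\cD^kE$ is
an average of shifts of $D_hu$. Hence for $j\le k$
\[
\|\cD^jE\|_{L_\infty}+\|\cD^jE\|_{1-\eps/2}^2\le C\Gamma(h).
\]
By (\ref{prod}) with $a=b=1-\eps/2$ and $c=1-l$, this gives
$\|G\|+\|\Phi\|_{-1-l}\le C\Gamma(h)$. Also $\partial_t^k(nE)$ is bounded in
$L_1\subset H_{-2}$, so (\ref{ZE}) gives
$\|D_h^2u\|_{-2}\le\sup_t\|\partial_t^{k+1}E\|_{-2}\le C$. Letting
$t_0\to-\infty$ in (\ref{stab}) we obtain
\begin{equation}\label{d2}
\sup_t\|\delta_h^2u\|\le Ch^2\Gamma(h).
\end{equation}
Applying $\delta_h\partial_t^{k-1}$ to (\ref{ZE}) and estimating the products
in the same way, we also get
\begin{equation}\label{d1}
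\sup_t\|\delta_hu\|_2\le\sup_t\|\delta_hu_t\|+Ch\Gamma(h).
\end{equation}

Suppose that $\Gamma(h)\le Ch^{-a}$ with $0<a<1$. By (\ref{ind}) and
interpolation this holds for $a=1-\eps/2$. Then (\ref{d2}) gives
$\|\delta_hu_t\|\le Ch^{1-a}$, and (\ref{d1}) gives
$\|\delta_h^2u\|_2\le Ch^{1-a}$. Interpolating with (\ref{d2}) we find
\[
\sup_t\|\delta_h^2u\|_{2-\eps}\le Ch^{1-a+\eps/2}.
\]
If $a>\eps/2$, we can therefore replace $a$ by $a-\eps/2$. If $a<\eps/2$, then
$\Gamma$ is bounded. The case $a=\eps/2$ is avoided by increasing $a$ slightly.
So after finitely many steps we reach $\Gamma\le C$.

Now (\ref{d2}) and (\ref{d1}) bound $\partial_t^{k+1}E$ in $H$ and
$\partial_t^kE$ in $H_2$. The pair $(\partial_t^{k+1}n;\partial_t^kn)$ is
bounded in $H_{-1}\times H$. It solves the damped wave equation with the forcing
term $-A\partial_t^k|E|^2\in L_\infty(\R;H)$. By Duhamel's formula from
$-\infty$ it is bounded in $H\times H_1$. This proves (\ref{ind}) for $k+1$.

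Equation (\ref{Zn}) now bounds every $\partial_t^kn$ in $H_2$, and (2) follows.

\subsection{Smoothness in space}

Let $f,g\in C^\infty(\overline\Om)$. Suppose that all time derivatives of $n$
and $E$ are bounded in $H^j(\Om)$. By (2) this is true for $j=2$. We
differentiate in $t$ the Dirichlet problems
\[
AE=iE_t+i\gamma E-nE-g,\qquad A\big(n+|E|^2\big)=f-n_{tt}-\alpha n_t .
\]
Since $H^j(\Om)$ is an algebra, elliptic regularity bounds all time derivatives
of $E$ and of $n+|E|^2$ in $H^{j+2}(\Om)$. The same then holds for $n$.
Induction on $j$ and the Sobolev embedding give (3). This finishes the proof of
Theorem~\ref{th:attr}.

\end{document}
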